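\documentclass[11pt, reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[An elementary proof of orthogonality of Mat\'ern fields in $\R^4$]{An elementary proof of the orthogonality of Mat\'ern fields on bounded domains in $\R^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two Mat\'ern Gaussian fields on $\R^4$ with the same smoothness and the same
microergodic parameter, but different ranges, have mutually singular laws on
every countable dense subset of a bounded domain. Pillai \cite{Pillai} proved
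this with localized Fourier coefficients, and Castruccio \cite{Castruccio}
derived it from the Feldman--H\'ajek theorem.

We give a short proof that uses finitely many observations at a time. For
\emph{every} linear combination of field values on a lattice of spacing
$\eps$, the two variances differ by a relative amount of at least $c\eps^2$.
A dimension count turns this into independent Gaussian variables with relative
variance gaps of at least $ck^{-1/2}$, $k=1,2,\dots$, and Chebyshev's
inequality then separates the models. The proof needs no cutoff function,
off-diagonal covariance estimate, path regularity, or equivalence criterion.
It also covers any countable observation set whose closure has positive
Lebesgue measure.
\end{abstract}

\maketitle

\section{Introduction}

The Mat\'ern family is a standard covariance model for Gaussian random fields
in spatial statistics \cite{Stein}. A Mat\'ern field on $\R^d$ with variance
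$\sigma^2$, range parameter $\alpha>0$ and smoothness $\nu>0$ is a centered
stationary Gaussian field with covariance
\[
K(h)=\frac1{(2\pi)^d}\int_{\R^d}e^{i\xi\cdot h}f(\xi)\,d\xi,
\qquad
f(\xi)=C_{d,\nu}\,\frac{\sigma^2\alpha^{2\nu}}{(\alpha^2+|\xi|^2)^{\nu+d/2}},
\]
where $C_{d,\nu}>0$ is a normalizing constant. To leading order, the tail of
$f$ depends on $\sigma$ and $\alpha$ only through the \emph{microergodic
parameter} $m=\sigma^2\alpha^{2\nu}$.

\subsection{Fixed-domain asymptotics and the range parameter}

Suppose that one realization is observed on a dense subset of a bounded
domain. Two models can be told apart with certainty exactly when they give
these observations mutually singular laws. For models that share $\nu$ and $m$
but not $\alpha$, the answer depends on the dimension. The laws are equivalent
for $d\le3$, by Zhang \cite{Zhang}, and singular for $d\ge5$, by Anderes
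\cite{Anderes}. Anderes left $d=4$ open, and Pillai \cite{Pillai} proved that
the laws are singular there too.

\subsection{Our contribution}

We give a simpler proof of Pillai's theorem, for all $\nu>0$ and all countable
dense observation sets. Starting from the formula for $f$, it uses the
spectral theorem for symmetric matrices, Chebyshev's inequality and the
Borel--Cantelli lemma. The complete argument is in
Sections~\ref{sec:gap}--\ref{sec:proof}.

\subsection{Idea of the proof}

Let $d=4$ and $\alpha_1<\alpha_2$, with a common $m$. The spectral densities
satisfy $f_1>f_2$ everywhere, and their relative difference is at least of
order $\eps^2$ at frequencies $|\xi|\lesssim 1/\eps$. A linear combination of
field values on the lattice $\eps\Z^4$ has a periodic transfer function, so it
draws a fixed fraction of its variance from those frequencies. Its variance
under the second model is therefore smaller by a relative amount of at least
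$c\eps^2$, whatever its coefficients are.

The domain contains $k$ lattice points when $\eps$ is of order $k^{-1/4}$.
This gives a $k$-dimensional space of linear statistics on which the relative
gap is at least $ck^{-1/2}$. If we diagonalize the two covariance matrices
together, the min--max principle shows that the $k$th largest gap $\delta_k$
is at least $ck^{-1/2}$. Hence $\sum\delta_k^2$ dominates a multiple of the
harmonic series. Since the diagonalizing variables are independent under both
models, a weighted sum of their squares separates the laws.

\subsection{Related work}

The closest works are \cite{Pillai} and \cite{Castruccio}, which we discuss in
Section~\ref{sec:comparison}. Skorokhod and Yadrenko \cite{SY} showed, for a
class of densities that includes the Mat\'ern ones, that square integrability
of $(f_1-f_2)/f_1$ implies equivalence on bounded sets. Castruccio reports
that Krasnitskii \cite{Kras89,Kras94} proved the converse when $f_1-f_2$ has
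constant sign at high frequencies. As reported, that result also implies
Theorem~\ref{thm:main}; we have not consulted the originals.

The same threshold appears in models that have an explicit common eigenbasis.
Examples are the periodic Mat\'ern field of Stein \cite[Section~6.7]{Stein}
and the Whittle--Mat\'ern fields with Dirichlet boundary conditions of Bolin
and Kirchner \cite{BK}. In the latter, Weyl's law gives relative gaps of order
$k^{-2/d}$. Our dimension count gives a lower bound of this order without
knowledge of any eigenvectors.

The individual ingredients of our proof are known. Kaufman and Shaby \cite{KS}
used the ordering of Mat\'ern covariance matrices in $\alpha$ at fixed $m$,
and Lemma~\ref{lem:lattice} quantifies that ordering. Folding a spectral
density onto one period is the usual aliasing formula for lattice data; see
\cite[Chapter~3]{Stein} and \cite{SW}. The dimension count is the
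Courant--Fischer argument, and simultaneous diagonalization is a classical
tool for comparing Gaussian measures \cite[Chapter~4]{Stein}. The form of the
statistic $T_N$, and the final passage to a subsequence, are taken from
\cite{Pillai}. Our contribution is to combine a bound valid for all lattice
combinations with the dimension count.

\subsection{Organization of the paper}

Section~\ref{sec:main} states the theorem and Section~\ref{sec:comparison}
compares the proofs. Section~\ref{sec:gap} establishes the variance gap,
Section~\ref{sec:sep} builds the test statistic, and Section~\ref{sec:proof}
deduces the theorem. Section~\ref{sec:ext} records two extensions.

\section{Main Result}\label{sec:main}

Let $\nu>0$ and $p:=\nu+2$. For $j=1,2$, let $Y_j$ be a Mat\'ern field on
$\R^4$ with smoothness $\nu$ and parameters $(\sigma_j,\alpha_j)$, where
\begin{equation}\label{eq:match}
\sigma_1^2\alpha_1^{2\nu}=\sigma_2^2\alpha_2^{2\nu}=:m,
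\qquad \alpha_1\ne\alpha_2 .
\end{equation}
We number the models so that $\alpha_1<\alpha_2$. The covariance $K_j$ of
$Y_j$ is continuous, and its spectral density is
\[
f_j(\xi)=C_{4,\nu}\,m\,(\alpha_j^2+|\xi|^2)^{-p}.
\]
For a countable set $S\subset\R^4$, write $\mathbf P_j^S$ for the law of
$(Y_j(t))_{t\in S}$ on $\R^S$, and $\E_j$, $\Var_j$ for the mean and variance
under this law.

\begin{theorem}[Pillai \cite{Pillai}]\label{thm:main}
Suppose that \eqref{eq:match} holds and that $D\subset\R^4$ is a bounded
domain with nonempty interior. Then $\mathbf P_1^S\perp\mathbf P_2^S$ for
every countable dense subset $S$ of $D$, and in particular for
$S=\bigcup_{n\ge1}(D\cap n^{-1}\Z^4)$.
\end{theorem}

The laws of continuous versions of $Y_1$ and $Y_2$ on $C(\overline D)$ are
then singular as well: take the preimage of a separating event under the
restriction map $C(\overline D)\to\R^S$.

\section{Localized Fourier coefficients and our approach}\label{sec:comparison}

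Pillai passes to continuous sample paths and considers the coefficients
$\int\chi(t)e^{-ik\cdot t}Y(t)\,dt$, where $\chi$ is a smooth cutoff. He
derives asymptotics for their variances and for the difference of the
variances under the two models. If the coefficients were independent, a
weighted sum of their squared moduli would separate the models at once. They
are not, so he also proves decay of their covariances and pseudo-covariances,
and controls the resulting double sums by Wick's formula and a convolution
inequality.

Castruccio \cite[Theorem~1]{Castruccio} treats a much larger class of spectral
densities, with no sign condition. His argument, as outlined in the main text
of that paper, replaces the variance calculation by the Hilbert--Schmidt
criterion of Feldman and H\'ajek. It estimates the diagonal entries of the
relevant operator on tapered cosines, and then applies a Bessel bound to that
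non-orthogonal family.

Both proofs choose explicit test functions, and must then estimate their
variances and control their correlations. We make no such choice.
Lemma~\ref{lem:lattice} holds for all coefficient vectors, so we are free to
use a basis in which the variables are exactly independent. The calculation
that serves as motivation in \cite[Section~3.2]{Pillai} then applies to the
true model. In exchange, we rely on the inequality $f_1\ge f_2$, so we do not
reach the generality of \cite{Castruccio}.

\section{A variance gap on lattices and on dense sets}\label{sec:gap}

For a finitely supported function $a:\R^4\to\R$, put
$\widehat a(\xi):=\sum_t a(t)e^{i\xi\cdot t}$. The variance of
$\sum_t a(t)Y_j(t)$ is
\begin{equation}\label{eq:V}
V_j(a):=\sum_{s,t}a(s)a(t)K_j(s-t)
=\frac1{(2\pi)^4}\int_{\R^4}|\widehat a(\xi)|^2f_j(\xi)\,d\xi .
\end{equation}
Distinct exponentials are linearly independent and $f_1>f_2>0$, so
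\begin{equation}\label{eq:order}
V_1(a)>V_2(a)>0\qquad\text{for }a\ne0 .
\end{equation}

\begin{lemma}\label{lem:lattice}
There is a constant $c_0>0$ such that, for every $\eps\in(0,1]$ and every $a$
supported on a finite subset of a translate of $\eps\Z^4$,
\[
V_1(a)-V_2(a)\ge c_0\,\eps^2\,V_1(a).
\]
\end{lemma}

\begin{proof}
Let $Q:=[-\pi/\eps,\pi/\eps]^4$ and $A:=\alpha_2^2+4\pi^2$, so that
$\alpha_j^2+|\xi|^2\le A\eps^{-2}$ on $Q$ for $j=1,2$. Since $p\ge1$,
\begin{equation}\label{eq:low}
1-\frac{f_2(\xi)}{f_1(\xi)}
\ge 1-\frac{\alpha_1^2+|\xi|^2}{\alpha_2^2+|\xi|^2}
\ge\frac{\alpha_2^2-\alpha_1^2}{A}\,\eps^2
\qquad(\xi\in Q).
\end{equation}
For $\xi\in Q$ and $q\in\Z^4\setminus\{0\}$, comparing coordinates gives
$|\xi+2\pi q/\eps|\ge\pi|q|/\eps$. Therefore
\[
\sum_{q\in\Z^4}\frac{f_1(\xi+2\pi q/\eps)}{f_1(\xi)}
\le 1+\sum_{q\ne0}\Bigl(\frac{A}{\pi^2|q|^2}\Bigr)^{p}=:B
\qquad(\xi\in Q),
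\]
and $B$ is finite because $2p>4$. The function $|\widehat a|^2$ is periodic
with respect to $(2\pi/\eps)\Z^4$, and the translates of $Q$ by this lattice
tile $\R^4$. Hence
\begin{equation}\label{eq:fold}
\int_{\R^4}|\widehat a|^2f_1
=\int_Q|\widehat a(\xi)|^2\sum_{q\in\Z^4}f_1(\xi+2\pi q/\eps)\,d\xi
\le B\int_Q|\widehat a|^2f_1 .
\end{equation}
Using $f_1\ge f_2$, then \eqref{eq:low}, then \eqref{eq:fold}, we obtain
\[
\int_{\R^4}|\widehat a|^2(f_1-f_2)
\ge\int_Q|\widehat a|^2(f_1-f_2)
\ge\frac{\alpha_2^2-\alpha_1^2}{AB}\,\eps^2\int_{\R^4}|\widehat a|^2f_1 .
\]
By \eqref{eq:V}, this is the claim with $c_0=(\alpha_2^2-\alpha_1^2)/(AB)$.
\end{proof}

Now let $S$ be as in Theorem~\ref{thm:main}. The only property of $S$ we use,
besides countability, is that its closure $\overline S$ contains a cube.

\begin{lemma}\label{lem:dense}
There is a constant $c>0$ such that, for every $k\ge1$, some set
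$F_k\subset S$ of $k$ points satisfies
\[
V_1(a)-V_2(a)\ge c\,k^{-1/2}\,V_1(a)
\qquad\text{for all $a$ supported on }F_k .
\]
\end{lemma}

\begin{proof}
Fix a cube $x+[0,r]^4\subset\overline S$ with $0<r\le1$, and put
$c:=c_0r^2/2$. For $\eps:=rk^{-1/4}$, the cube contains
$(\lfloor k^{1/4}\rfloor+1)^4\ge k$ points of $x+\eps\Z^4$. Choose $k$ of
them, $t_1,\dots,t_k$. Since $c_0\eps^2=2ck^{-1/2}$, Lemma~\ref{lem:lattice}
and \eqref{eq:order} show that the matrix
\[
\Bigl[(1-ck^{-1/2})\,K_1(t_i-t_l)-K_2(t_i-t_l)\Bigr]_{i,l=1}^k
\]
is strictly positive definite. Its entries are continuous in $t_1,\dots,t_k$,
so it stays positive definite when these points are replaced by sufficiently
close distinct points of $S$. Let $F_k$ consist of the new points.
\end{proof}

\section{Separating the models with independent variables}\label{sec:sep}

\begin{proposition}\label{prop:test}
For every $N\ge2$ there is a random variable $T_N$ on $\R^S$, depending on
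finitely many coordinates, such that
\[
\E_1[T_N]=0,\qquad \E_2[T_N]=1,\qquad
\Var_j(T_N)\le\frac{2}{c^2\log N}\quad(j=1,2).
\]
\end{proposition}

\begin{proof}
Let $G:=F_1\cup\dots\cup F_N$ and $M:=\#G\ge N$, and identify $\R^G$ with the
functions supported on $G$. By \eqref{eq:order} and the spectral theorem,
$\R^G$ has a basis $a_1,\dots,a_M$ in which
\begin{equation}\label{eq:diag}
V_1\Bigl(\sum_i x_ia_i\Bigr)=\sum_i x_i^2,
\qquad
V_2\Bigl(\sum_i x_ia_i\Bigr)=\sum_i(1-\delta_i)\,x_i^2,
\end{equation}
with $1>\delta_1\ge\dots\ge\delta_M>0$.

Let $k\le N$. The functions supported on $F_k$ form a subspace of dimension
$k$, and $a_k,\dots,a_M$ span a subspace of dimension $M-k+1$. These subspaces
of $\R^G$ therefore share a vector $a\ne0$. By Lemma~\ref{lem:dense} and
\eqref{eq:diag},
\[
ck^{-1/2}\,V_1(a)\le V_1(a)-V_2(a)\le\delta_k\,V_1(a).
\]
Thus $\delta_k\ge ck^{-1/2}$, and
\[
L_N:=\sum_{k=1}^N\delta_k^2\ge c^2\sum_{k=1}^N\frac1k\ge c^2\log N .
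\]

For $y\in\R^S$, define
\[
X_k(y):=\sum_{t\in G}a_k(t)\,y(t),
\qquad
T_N:=\frac1{L_N}\sum_{k=1}^N\delta_k\,(1-X_k^2).
\]
By \eqref{eq:diag}, the $X_k$ are independent centered Gaussian variables
under both laws. The variance of $X_k$ is $1$ under $\mathbf P_1^S$ and
$1-\delta_k$ under $\mathbf P_2^S$, which gives the two means. Finally,
$\Var_j(X_k^2)=2(\Var_j X_k)^2\le2$, so independence gives
$\Var_j(T_N)\le 2/L_N$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}
By Proposition~\ref{prop:test} and Chebyshev's inequality, both
$\mathbf P_1^S(T_N>\frac12)$ and $\mathbf P_2^S(T_N\le\frac12)$ are at most
$8/(c^2\log N)$. This bound is summable along $N_s:=2^{s^2}$, $s\ge1$. By the
Borel--Cantelli lemma, the event
\[
\bigl\{T_{N_s}>\tfrac12\text{ for infinitely many }s\bigr\}
\]
has probability $0$ under $\mathbf P_1^S$ and probability $1$ under
$\mathbf P_2^S$. Hence $\mathbf P_1^S\perp\mathbf P_2^S$. This applies to
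$\bigcup_{n\ge1}(D\cap n^{-1}\Z^4)$, since that set is countable and its
closure contains the interior of $D$.
\end{proof}

\section{Thinner observation sets and higher dimensions}\label{sec:ext}

Because the proof uses no cutoff function, it also applies to some nowhere
dense sets, such as a countable dense subset of a product of fat Cantor sets.

\begin{theorem}\label{thm:measure}
Suppose that \eqref{eq:match} holds. If $S\subset\R^4$ is countable and
$\overline S$ has positive Lebesgue measure, then
$\mathbf P_1^S\perp\mathbf P_2^S$.
\end{theorem}

\begin{proof}
Choose $r\in(0,1]$ with $r^4\le|\overline S|$, and let $\eps:=rk^{-1/4}$. Then
\[
\int_{[0,\eps)^4}\#\bigl(\overline S\cap(x+\eps\Z^4)\bigr)\,dx
=|\overline S|\ge k\eps^4,
\]
so some translate of $\eps\Z^4$ has at least $k$ points in $\overline S$. This
is all that the cube was used for in Lemma~\ref{lem:dense}, and the rest of
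the proof is unchanged.
\end{proof}

The argument works in every dimension $d\ge4$. One takes $p=\nu+d/2$ and
$A=\alpha_2^2+d\pi^2$ in Lemma~\ref{lem:lattice}, and $\eps=rk^{-1/d}$ in
Lemma~\ref{lem:dense}. The dimension count then gives
$\delta_k\ge ck^{-2/d}\ge ck^{-1/2}$, which recovers the result of Anderes
\cite{Anderes} for isotropic models satisfying \eqref{eq:match}. The series
$\sum_k k^{-4/d}$ diverges exactly when $d\ge4$, in agreement with Zhang's
equivalence theorem for $d\le3$.

\end{document}
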